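\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{h^{\mathrm L}}
\newcommand{\hR}{h^{\mathrm R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}{\bar\sigma}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}

\title{The critical temperature of one-sided long-range Ising models\\ and uniqueness at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that an Ising chain with any summable, translation-invariant,
ferromagnetic pair interaction has the same critical temperature on the
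half-line as on the line. For the interaction $r^{-\alpha}$ this was
conjectured by Johansson, \"Oberg and Pollicott; it was known for
$1<\alpha<2$ and open for $\alpha=2$. We also settle the critical point
itself. When $\alpha=2$ the one-sided model has a unique Gibbs measure at
the critical temperature, although the two-sided model has several.
\end{abstract}
{\small\tableofcontents}

\section{Introduction}
The Ising chain with interaction $r^{-\alpha}$ has a phase transition for
$1<\alpha<2$ by the work of Dyson \cite{Dy}, and for $\alpha=2$ by that of
Fr\"ohlich and Spencer \cite{FS}. The two cases differ at the critical
inverse temperature $\beta_c$. The spontaneous magnetisation vanishes
there if $\alpha<2$ \cite{ADS}, and is positive if $\alpha=2$ \cite{ACCN}.

In ergodic theory one meets the same model on the half-line
$\ZZ_+=\{0,1,2,\dots\}$. Let $T$ be the left shift on
$\{-1,1\}^{\ZZ_+}$, and consider the transfer operator
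\[
 Lf(\sigma)=\sum_{\tau\in T^{-1}\sigma}e^{\varphi(\tau)}f(\tau),\qquad
 \varphi(\tau)=\beta\sum_{r\ge1}r^{-\alpha}\tau_0\tau_r .
\]
The one-sided Gibbs measures are the eigenmeasures of $L^*$ belonging to
the spectral radius (see \cite{JOP}). We ask for which $\beta$ there is
more than one.

Johansson, \"Oberg and Pollicott \cite{JOP} showed that the one-sided
critical inverse temperature satisfies $\beta_c^+\le8\beta_c$, and used
this to construct a $g$-measure with a factor that is not a $g$-measure.
They conjectured that $\beta_c^+=\beta_c$ for $1<\alpha\le2$. The best
result so far is due to Berger, Johansson and \"Oberg \cite{BJO}, who proved
the conjecture for $1<\alpha<2$ by a block renormalisation of the random
cluster model. They pose the case $\alpha=2$ as their Problem~1.

In {\bf Theorem \ref{th1}} we prove that $\beta_c^+=\beta_c$ for every
summable ferromagnetic pair interaction. No regularity or rate of decay is
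assumed, so the conjecture holds in its whole range.

In {\bf Theorem \ref{th2}} we prove that for $\alpha=2$ the one-sided Gibbs
measure is unique at $\beta_c$. Thus the jump of the magnetisation found in
\cite{ACCN} does not occur on the half-line.

In {\bf Corollary \ref{cor}} we conclude that, for each $1<\alpha\le2$, the
one-sided model has several Gibbs measures exactly when $\beta>\beta_c$.

The proof of Theorem \ref{th1} is short. We replace the negative half-line
by a boundary field, and use analyticity to make this field as weak as we
like. An inequality of Lebowitz \cite{Le} then lets us exchange what remains
of the field for a small increase of $\beta$. The combination of the
Lee--Yang and Vitali theorems is classical (see \cite{FR}), and our use of
Lebowitz's inequality is modelled on the surface tension estimate of
Lebowitz and Pfister \cite{LP}.

For Theorem \ref{th2} we show that order on the half-line implies a strict
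inequality at a finite scale, which survives a small decrease of $\beta$.
This is the strategy of Barsky, Grimmett and Newman \cite{BGN} for
percolation in half-spaces. Our finite-scale criterion comes from a
differential inequality suggested by the scaling theory of Anderson, Yuval
and Hamann \cite{AYH}. We also use the energy--entropy argument of Thouless
\cite{Th}, in a form close to that of Simon and Sokal \cite{SS}.

Recent preprints of Bhattacharya \cite{B1,B2} treat the two-sided model at
$\alpha=2$. They obtain the identity $2\beta_cm(\beta_c)^2=1$ for the
magnetisation $m$, and the logarithmic decay of critical correlations. We do
not use these results. However, \cite{B1} also applies Lee--Yang
continuation to small fields, uses a different finite-scale criterion, and
passes from block spins to large clusters as we do in Lemma
\ref{lem:dict}(c).

Our methods are special to Ising spins. Unlike \cite{BJO}, they say nothing
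about random cluster models with $q\ne2$.

\section{Gibbs measures and the long-range Ising model}

\subsection{The one-sided and two-sided models}
Let $J(r)=J(-r)\ge0$ be summable over $r\neq0$. For a finite interval
$\Lam\subset\ZZ$ and a field $f\in\mathbb R^\Lam$, let $\av\cdot_{\Lam,f}$
be the probability measure on $\{-1,1\}^\Lam$ with weights
\[
 \exp\Big(\beta\sum_{x<y}J(y-x)\sigma_x\sigma_y+\sum_xf_x\sigma_x\Big),
\]
and let $Z_\Lam(f)$ be its partition function. A \emph{boundary condition}
$\xi\in[-1,1]^{\ZZ\setminus\Lam}$ produces the field
$f_x=\beta\sum_yJ(x-y)\xi_y$. The model with $\xi=0$ is called
\emph{free}. We write $\hL_\Lam$ and $\hR_\Lam$ for the fields produced by
plus spins on the left and on the right of $\Lam$, and put
$h_\Lam=\hL_\Lam+\hR_\Lam$.

The two-sided plus state $\mu^+$ is the limit of $\av\cdot_{\Lam,h_\Lam}$ as
$\Lam\nearrow\ZZ$. Put
\[
 m=m(\beta)=\mu^+(\sigma_0),\qquad
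 \theta(\ell)=\av{\sigma_0}_{\Lam,h_\Lam}\ \text{ for }\Lam=(-\ell,\ell).
\]
Then $\theta(\ell)\searrow m$. The one-sided states $\nu^\pm$ are the limits
of $\av\cdot_{\Lam,\pm\hR_\Lam}$ for $\Lam=[0,n)$. They are extremal, hence
tail trivial. The one-sided Gibbs measure is unique if and only if
$\nu^+=\nu^-$, that is, if and only if $\nu^+(\sigma_x)=0$ for all $x$.
Define
\[
 \beta_c=\inf\{\beta:m(\beta)>0\},\qquad
 \beta_c^+=\inf\{\beta:\nu^+\ne\nu^-\}.
\]
By Griffiths' inequality $\nu^+(\sigma_x)$ increases with $\beta$ and is at
most $m$. In particular $\beta_c\le\beta_c^+$.

\begin{theorem}\label{th1}
For every summable $J\ge0$ we have $\beta_c^+=\beta_c$.
\end{theorem}

\begin{theorem}\label{th2}
If $J(r)=r^{-2}$, then $\nu^+=\nu^-$ at $\beta=\beta_c$.
\end{theorem}

We prove these in Sections \ref{sec:eq} and \ref{sec:crit}. For
$1<\alpha<2$ we have $m(\beta_c)=0$ by \cite{ADS}, so the two theorems give
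the whole phase diagram.

\begin{corollary}\label{cor}
Let $J(r)=|r|^{-\alpha}$ with $1<\alpha\le2$. The one-sided model has more
than one Gibbs measure if and only if $\beta>\beta_c(\alpha)$.
\end{corollary}

\subsection{Correlation inequalities}
We use the FKG, Holley and Griffiths inequalities freely; see \cite{FV,Gr}.
Write $\av{F;G}=\av{FG}-\av F\av G$. We also need the following facts about
ferromagnetic pair interactions.
\begin{itemize}
\item (GHS \cite{GHS}.) For fields $f\ge0$, the covariance
$\av{\sigma_x;\sigma_y}$ is non-increasing in each $f_z$.
\item (Lee--Yang \cite{LY}.) $Z_\Lam(f)\ne0$ if $\operatorname{Re}f_x>0$ for
all $x\in\Lam$.
\item (Messager--Miracle-Sol\'e \cite{MM,He}.) If $J$ is non-increasing on
$r\ge1$, then so is the two-point function of the free state on $\ZZ$.
\item (Lebowitz \cite{Le}.) For fields $f\ge0$,
\begin{align}
 \av{\sigma_w;\sigma_x\sigma_y}&\ge
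 \big|\av{\sigma_w;\sigma_x}\av{\sigma_y}-\av{\sigma_w;\sigma_y}\av{\sigma_x}\big|,
 \label{leb1}\\
 \av{\sigma_a\sigma_b;\sigma_x\sigma_y}&\ge
 \av{\sigma_a\sigma_x}\av{\sigma_b\sigma_y}-\av{\sigma_a\sigma_y}\av{\sigma_b\sigma_x}.
 \label{leb2}
\end{align}
\end{itemize}
We recall the proof of the last two. Take an independent copy $\sigma'$, put
$\tau=\sigma\sigma'$, and write $\sigma_A=\prod_{x\in A}\sigma_x$. Given
$\tau$, the spins $\sigma$ form a ferromagnet in a non-negative field, so
$\av{\sigma_A\sigma_B(1-\tau_B)(1\pm\tau_D)}\ge0$. Now take
$\sigma_B=\sigma_x\sigma_y$, with $(\sigma_A,\sigma_D)$ equal to
$(\sigma_w,\sigma_y)$ or to $(\sigma_a\sigma_b,\sigma_a\sigma_x)$.

\subsection{The random cluster model}
Given $\sigma$, join each pair $x,y$ with $\sigma_x=\sigma_y$ independently
with probability $1-e^{-2\beta J(x-y)}$, and call the resulting graph
$\omega$. For fields $f\ge0$ the following facts are standard
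\cite{ACCN,Gr}.

Given $\omega$, the clusters carry independent signs. A cluster $K$ is
negative with probability $(1+e^{2f(K)})^{-1}$, where
$f(K)=\sum_{x\in K}f_x$. Under $\nu^+$, infinite clusters are positive and
finite clusters have fair signs. The law of $\omega$ increases
stochastically with the couplings, the field and the vertex set. In
particular, its restrictions to disjoint intervals dominate independent
copies of the free models on these intervals.

On $\ZZ$, with $J>0$, the free and wired random cluster measures coincide
at every $\beta$, by a theorem of Raoufi \cite{Ra}. If $m>0$, this measure
almost surely has a unique infinite cluster \cite{GKN}, and the cluster has
density $m$.

\section{Equality of the critical temperatures}\label{sec:eq}

\subsection{Weak boundary conditions}
\begin{lemma}\label{lem:weak}
Suppose $m>0$, and let $\lambda>0$. Then
$\av{\sigma_x}_{\Lam,\lambda h_\Lam}\to m$ as
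$\operatorname{dist}(x,\ZZ\setminus\Lam)\to\infty$, uniformly in $x$ and
$\Lam$.
\end{lemma}
\begin{proof}
Since $m>0$, the interaction has infinite range, and so $h_\Lam>0$. Take a
sequence $(x_n,\Lam_n)$ along which the distance tends to infinity, and put
$F_n(\lambda)=\av{\sigma_{x_n}}_{\Lam_n,\lambda h_{\Lam_n}}$. By the
Lee--Yang theorem $F_n$ is analytic for $\operatorname{Re}\lambda>0$. An
extra field $\zeta>0$ at $x_n$ multiplies the partition function by
$\cosh\zeta+F_n\sinh\zeta$, which therefore does not vanish. Hence $F_n$
omits $(-\infty,-1)$, and $(F_n)$ is a normal family.

Let $\lambda\ge1$ be real. Then $F_n(\lambda)\ge m$. Fixing the spins at
distance at least $\ell$ from $x_n$ to be plus gives
$\limsup_nF_n(\lambda)\le\theta(\ell)$, because $h_{\Lam_n}\to0$ near $x_n$.
So $F_n\to m$ on $[1,\infty)$, and Vitali's theorem extends this to the
half-plane.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
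We may assume $\beta_c<\infty$. Fix $\beta_0>\beta_c$ and
$0<\lambda_0<\beta_0$, and write $m=m(\beta_0)$. Put $t_x=\sum_{r>x}J(r)$,
so that $\hL_{[0,n)}=\beta t$. Consider the model on $[0,n)$ with plus spins
on $[n,\infty)$, no spins on the negative half-line, and an external field
$\lambda t$. Let $M_x$ be its magnetisation at $x$, with $M_x=1$ for
$x\ge n$.

The quantity $M_x$ decreases with $n$. So Lemma \ref{lem:weak} gives a site
$z$ such that, at $(\beta,\lambda)=(\beta_0,\lambda_0)$, we have
$M_x\ge m/2$ for all $x\ge z$ and all $n$. Take $n>z$, and add the fixed
term $\sum_{x<z}\sigma_x\sigma_z$ to the exponent of the Gibbs weight. For
$x<z$, Griffiths' inequality gives
$M_x\ge\av{\sigma_x\sigma_z}M_z\ge\tanh(1)\,m/2$. Thus the modified model
has $M_x\ge m/4$ for every $x$.

Now let $\beta$ and $\lambda\ge0$ vary in the modified model. Fix $w<n$ and
put $g_x=\av{\sigma_w;\sigma_x}/M_x\ge0$. Since $g_x=0$ for $x\ge n$,
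telescoping along residue classes modulo $r$ gives
\[
 \sum_{x\ge0}|g_x-g_{x+r}|\ge\sum_{0\le x<r}g_x .
\]
With $M_*=\min_xM_x$, it follows from \eqref{leb1} that
\begin{align*}
 \frac{\partial M_w}{\partial\beta}
 &=\sum_{r\ge1}J(r)\sum_{x\ge0}\av{\sigma_w;\sigma_x\sigma_{x+r}}
 \ge M_*^2\sum_{r\ge1}J(r)\sum_{x\ge0}|g_x-g_{x+r}|\\
 &\ge M_*^2\sum_{x\ge0}t_xg_x
 \ge M_*^2\,\frac{\partial M_w}{\partial\lambda}.
\end{align*}
Put $c=(m/5)^2$, and follow the path
$(\beta,\lambda)=(\beta_0+s,\lambda_0-cs)$ for $0\le s\le\lambda_0/c$. As
long as $M_*\ge m/5$, every $M_w$ is non-decreasing in $s$. By continuity,
$M_*\ge m/4$ along the whole path.

At the end of the path the external field is zero. Letting $n\to\infty$, we
see that the modified plus state at $\beta_0+\lambda_0/c$ has positive
magnetisation. This state has an even local density with respect to $\nu^+$,
so $\nu^+$ is not invariant under the spin flip. Hence
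$\beta_c^+\le\beta_0+\lambda_0/c$. Let $\lambda_0\searrow0$, and then
$\beta_0\searrow\beta_c$. \qed

\section{The one-sided inverse-square model at criticality}\label{sec:crit}
From now on $J(r)=r^{-2}$. We shall prove that $\nu^+\ne\nu^-$ implies
$\beta>\beta_c$. Proposition \ref{prop:crit} gives a criterion for
$\beta>\beta_c$ in terms of a model with an exponential cutoff. Order on the
half-line implies that the cutoff costs a summable amount over dyadic scales
(Proposition \ref{prop:cut}), whereas the margin in the criterion is not
summable (Proposition \ref{prop:ent}).

\subsection{A criterion for $\beta>\beta_c$}
For $s>0$ and $r\ge1$, put $J_s(r)=\int_s^\infty te^{-tr}\,dt$. This
decreases in $r$, and
\begin{equation}\label{Js}
 0\le J(r)-J_s(r)\le s^2/2,\qquad \sum_{r\ge1}\big(J(r)-J_s(r)\big)\le s.
\end{equation}
Let $G_s(r)=\av{\sigma_0\sigma_r}$ in the free state on $\ZZ$ with
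interaction $J_s$. We average it against a geometric distribution:
\[
 Q(s)=(e^s-1)\sum_{r\ge1}e^{-sr}G_s(r).
\]

\begin{proposition}\label{prop:crit}
If $\dfrac{2\beta s}{e^s-1}\,Q(s)>1$ for some $s>0$, then $\beta>\beta_c$.
\end{proposition}
\begin{proof}
As a supremum of finite-volume quantities, $Q(s)$ is lower semicontinuous
in $\beta$. The hypothesis therefore persists for slightly smaller $\beta$,
and it suffices to prove that it implies $m>0$.

Write $G=G_s$, $z=e^{-s}$ and $\rho=z/(1-z)$, and put
\[
 P=\sum_{r\ge1}z^rG(r),\qquad P_1=\sum_{r\ge1}rz^rG(r),\qquad
 D=(1+\rho)P-P_1 .
\]
Then $Q=P/\rho$ and $P\le\rho$. Also $D\ge0$, because $G$ is non-increasing
and $\sum_{r\ge1}z^r(1+\rho-r)=0$.

In finite volume,
$-\partial_s\av{\sigma_0\sigma_n}=\beta s\sum_{x<y}z^{y-x}
\av{\sigma_0\sigma_n;\sigma_x\sigma_y}$, and all terms are non-negative.
Keep the terms with $x<n$ and $y>0$, and apply \eqref{leb2}. The resulting
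sum converges uniformly in the volume, so we may integrate in $s$ and pass
to the limit. We read the derivatives below in this integrated sense, which
is legitimate since $G_s(n)$ is monotone in $s$. We obtain
$-\partial_sP\ge P_1+\beta s\,\Sigma$, where
\[
 \Sigma=\sum_{n\ge1}\ \sum_{x<y,\ x<n,\ y>0}z^{n+y-x}
 \big[G(x)G(y-n)-G(y)G(n-x)\big].
\]

In the first product use the variables $x\in\ZZ$, $y-n\in\ZZ$ and
$o=\min(n,y)-\max(0,x)\ge1$. They vary freely, and
$n+y-x=2o+|x|+|y-n|$. In the second product use $p=y\ge1$ and $q=n-x\ge1$.
There are then $p+q-1$ values of $n$. Hence
\[
 \Sigma=\frac{\rho^2}{1+2\rho}(1+2P)^2-(2PP_1-P^2)
 \ge(1+2\rho)P^2-2PP_1+P^2=2PD,
\]
where the inequality uses $P\le\rho$. Since $-\partial_s\rho=\rho(1+\rho)$,
we arrive at
\begin{equation}\label{flow}
 -\partial_sQ\ge\frac D\rho\Big(\frac{2\beta s}{e^s-1}\,Q-1\Big).
\end{equation}
The right side is locally bounded, and $s/(e^s-1)$ increases as $s$
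decreases. So if the bracket is positive at $s_0$, then it stays positive
and $Q(s)\ge Q(s_0)$ for all $s<s_0$. Finally,
$G_s(r)\le\mu^+(\sigma_0\sigma_r)$, which tends to $m^2$ as $r\to\infty$.
Thus $m^2\ge\limsup_{s\to0}Q(s)>0$.
\end{proof}

\subsection{Clusters and block spins}
\emph{For the rest of the paper we fix $\beta$ with $\nu^+\ne\nu^-$.} Then
$m>0$, and we set
\[
 \lambda=m/20,\qquad \eps_0=m^2/10 .
\]
The positive constants $c,C$ may depend on $\beta$ and on parameters that
have been fixed, but never on the scale. We write $\bs_I$ for the average
spin in an interval $I$. A \emph{bounded perturbation} is a change of at
most $C$ in the exponent of the Gibbs weight. It changes all probabilities
by bounded factors.

A boundary condition on $I$ contributes $O(\log|I|)$ to the exponent, and
the pressure has right derivative $m$ at zero field. The exponential
Chebyshev inequality therefore gives, for each $\eps>0$,
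\begin{equation}\label{LD}
 \P(|\bs_I|>m+\eps)\le Ce^{-c|I|},
\end{equation}
uniformly in the boundary condition. By \eqref{Js} this also holds for the
interaction $J_s$ when $s|I|\le1$.

Call a cluster \emph{dense in $I$} if it has at least $0.9m|I|$ points in
$I$. The next lemma applies to any model in which \eqref{LD} holds for $I$
and the cluster signs are independent, each positive with probability at
least $1/2$.

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item[(a)] Except with probability $Ce^{-c|I|}$, no set of one or two
clusters has more than $1.1m|I|$ points in $I$.
\item[(b)] Let $\eps>0$, and let $U$ be a union of clusters determined by
$\omega$. Except with probability $Ce^{-c|I|}$, the following holds: if
$|U\cap I|\ge(m-\eps)|I|$ and $\sigma=1$ on $U$, then $\bs_I\ge m-3\eps$.
\item[(c)] Suppose all signs are fair. If no cluster is dense in $I$, then
\[
 \P\big(\big||\bs_I|-m\big|>\eps_0\ \big|\ \omega\big)\ge1/2 .
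\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $\omega$, with probability at least $1/8$ the clusters in question
are positive and the other spins in $I$ have a non-negative sum. Apply
\eqref{LD}.

(b) Let $X$ be the sum of the spins in $I\setminus U$. Failure requires
$X<-2\eps|I|$. Given $\omega$, the event $X>2\eps|I|$ is at least as likely,
and it gives $\bs_I>m+\eps$.

(c) Let $a<0.9m$ be the largest density of a cluster in $I$. If $a>\eps_0$,
flipping that cluster changes $\bs_I$ by $2a\in(2\eps_0,2m-2\eps_0)$. The
two values then cannot both lie within $\eps_0$ of $\{-m,m\}$. If
$a\le\eps_0$, then $\E(\bs_I^2\mid\omega)\le\eps_0$, and Chebyshev's
inequality applies.
\end{proof}

With $\eps=0.1m$, part (b) says that a positive dense cluster gives
$\bs_I\ge0.7m$, up to an exponentially small probability. In a model with
fair signs, the same holds for $-\sigma$.

\subsection{Walls}
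Let $(\eta_y)$ be a real sequence with $\eta_y\le1$. We call $z$ a
\emph{left wall of length $\ell$} for $\eta$ if
\[
 \eta_{z-1}+\dots+\eta_{z-j}\ge2\lambda j\qquad(1\le j\le\ell).
\]
We call $z$ a \emph{right wall of length $\ell$} if the same holds for
$\eta_z+\dots+\eta_{z+j-1}$. Unless we say otherwise, walls refer to
$\eta=\sigma$.

Walls produce positive fields. Let $\Lam=[z,z')$, and suppose that $z$ is a
left wall of length $\ell$ for the boundary condition. Replace the values to
the left of $z-\ell$ by $+1$. Summation by parts shows:
\begin{equation}\label{W}
 \parbox{0.8\textwidth}{the field changes by at most $2\beta/\ell$ at each
 site, and the new field from the left lies between $2\lambda\hL_\Lam$ and
 $\hL_\Lam$.}
\end{equation}
The analogous statement holds for right walls.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item[(a)] Suppose an interval $I$ is divided into blocks of length $d$, and
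$\eta$ has average at least $m/2$ on each. Then every subinterval of length
$\ell\ge10d/m$ contains at least $m\ell/5$ left walls that reach the left
end of $I$. The same holds for right walls.
\item[(b)] Let $N$ be large and $\ell_N=\lfloor mN/50\rfloor$. Suppose
$|I|\le N$ and $\sum_{x\in I}\sigma_x\ge mN/4$. Then there are at least
$cN^2$ pairs $(z_1,z_2)$ in $I$ with $z_2-z_1\ge\ell_N$ such that $z_1$ is a
left wall and $z_2$ is a right wall, both of length $\ell_N$ and contained
in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S_x=\sum_{y\in I,\,y<x}(\eta_y-2\lambda)$. The upward steps of $S$ are
less than $1$. Every time at which $S$ reaches a new maximum is a left wall
reaching the left end of $I$.

(a) The walk gains at least $0.4md$ over each block, and inside a block it
exceeds its initial value by at most $d$. So over the subinterval its
running maximum grows by at least $0.4m\ell-2d\ge m\ell/5$. For right walls,
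reflect.

(b) The walk ends at height at least $H=0.15mN$. Let $z_1$ be the first time
that $S\ge a$, for an integer $a\in[H/5,2H/5]$. Let $z_2$ be the last time
that $S\le b$, for an integer $b\in[3H/5,4H/5]$. These are walls of length
at least $H/5$, and $z_2-z_1\ge H/5-2$. Different levels give different
times.
\end{proof}

The next two observations will each be used twice. First, let $F$ be a
function of non-negative fields whose partial derivatives are non-negative
and non-increasing in every coordinate. For fields $h\ge0$,
$g\ge\frac32\lambda h$ and $g\le g'\le g+\frac18\lambda h$, we have
\begin{equation}\label{conc}
 F(g')-F(g)\le F(\tfrac{13}8\lambda h)-F(\tfrac32\lambda h)
 \le\tfrac14\big(F(h)-F(\lambda h)\big).
\end{equation}

Second, let $\sigma\le\sigma'$ be any monotone coupling of
$\av\cdot_{\Lam,\lambda h_\Lam}$ and $\av\cdot_{\Lam,h_\Lam}$, and put
\begin{equation}\label{eta}
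 \eta=\sigma-\frac{16}\lambda(\sigma'-\sigma).
\end{equation}
A wall for $\eta$ is a wall for $\sigma$, and along it the partial sums of
$\sigma'-\sigma$ are at most $\lambda j/16$. Fix $\delta>0$, and let
$B\subset\Lam$ be a block whose length and distance to $\ZZ\setminus\Lam$
are at least $\delta|\Lam|$. By Lemma \ref{lem:weak} and \eqref{LD}, the
averages of $\sigma$ and $\sigma'$ over $B$ tend to $m$ in probability. So
\begin{equation}\label{typ}
 \P(\text{$\eta$ has average at least $m/2$ on $B$})\to1
 \quad\text{as }|\Lam|\to\infty.
\end{equation}

We now show that the two ends of an interval are independent up to bounded
factors, provided both ends are sufficiently positive.

\begin{lemma}\label{lem:ratio}
There is a constant $C$ such that, for every interval $\Lam$ and all fields
$\lambda\hL_\Lam\le f,f'\le\hL_\Lam$ and
$\lambda\hR_\Lam\le g,g'\le\hR_\Lam$,
\[
 Z_\Lam(f+g)\,Z_\Lam(f'+g')\le C\,Z_\Lam(f+g')\,Z_\Lam(f'+g).
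\]
\end{lemma}
\begin{proof}
For $\Lam=[0,n)$ put
\[
 R_n(g)=\log\frac{Z_\Lam(\hL_\Lam+g)}{Z_\Lam(\lambda\hL_\Lam+g)},\qquad
 I_n=R_n(\hR_\Lam)-R_n(\lambda\hR_\Lam).
\]
By FKG the mixed derivatives of $\log Z_\Lam$ are non-negative, so it is
enough to bound $I_n$. By FKG and GHS, \eqref{conc} applies to $R_n$.

Let $n$ be large, and take the coupling $\sigma\le\sigma'$ above. By
\eqref{typ} and Lemma \ref{lem:walls}(a), there is a deterministic
$z\in[n/3,2n/3]$ which, with probability at least $c$, is a right wall for
$\eta$ of length $\lfloor n/6\rfloor$. Let $g$ and $g'$ be the fields on
$[0,z)$ produced by everything to the right, in the two copies. The sum of
$\hL_\Lam$ over $[z,n)$ is bounded. Conditioning on the spins in $[z,n)$
therefore gives
\begin{align*}
 e^{R_n(\lambda\hR_\Lam)}&=\E\,e^{(1-\lambda)\sum_x\hL_\Lam(x)\sigma_x}
   \ge c\,\E\,e^{R_z(g)},\\
 e^{-R_n(\hR_\Lam)}&=\E\,e^{-(1-\lambda)\sum_x\hL_\Lam(x)\sigma'_x}
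   \ge c\,\E\,e^{-R_z(g')}.
\end{align*}
By Cauchy--Schwarz,
$e^{-I_n}\ge c\big(\E\,e^{(R_z(g)-R_z(g'))/2}\big)^2$.

Suppose $z$ is a wall for $\eta$, and replace the values beyond it by $+1$
in both copies. By \eqref{W} this changes $R_z(g)$ and $R_z(g')$ by bounded
amounts. The new fields satisfy the hypotheses of \eqref{conc} with
$h=\hR_{[0,z)}$. Thus $R_z(g')-R_z(g)\le C+I_z/4$ with probability at least
$c$. It follows that $I_n\le C+I_z/4$, where $z\le2n/3$, and so
$\sup_nI_n<\infty$.
\end{proof}

\subsection{From the half-line to free intervals}

\begin{lemma}\label{lem:lln}
\begin{enumerate}
\item[(a)] $\liminf_n\bs_{[0,n)}\ge m$, $\nu^+$-almost surely.
\item[(b)] For all large $z$, with $\nu^+$-probability at least $c$, the
point $z$ is both a left and a right wall of length $\lfloor z/2\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in\ZZ$, let $\omega^a$ be the random cluster graph of the plus state
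on $[a,\infty)$. These graphs can be coupled so that
$\omega^a\subset\omega^{a-1}$ for all $a$. The set of such couplings is
compact, convex and shift-invariant, so we may choose a stationary one. The
law of $\omega^{-\infty}=\bigcup_a\omega^a$ lies between the free and wired
measures on $\ZZ$. Hence $\omega^{-\infty}$ has a unique infinite cluster,
of density $m$.

Let $U_p$ be the stationary set of those $x$ that lie in an infinite cluster
of $\omega^{x-p}$. The sets $U_p$ increase with $p$, and their union $U$ is a
union of infinite clusters of $\omega^{-\infty}$. So $U$ is either empty or
of density $m$. The latter has positive probability, since
$\P(0\in U_p)=\nu^+(\sigma_p)$. On that event, the ergodic theorem shows
that the densities of the $U_p$ increase to $m$. Moreover, every point of
$U_p\cap[p,\infty)$ lies in an infinite cluster of $\omega^0$.

By Lemma \ref{lem:dict}(b) and Borel--Cantelli, the event in (a) has
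positive probability. It is a tail event, so it has probability one.

For (b), choose $p$ and $j_0$ such that, with probability $c_1>0$, the set
$U_p$ has density at least $0.9m$ in $[z-j,z)$ and in $[z,z+j)$ for all
$j\ge j_0$. By stationarity $c_1$ does not depend on $z$. Increase $j_0$ if
necessary and apply Lemma \ref{lem:dict}(b). With probability at least
$c_1/2$, the spin averages over these intervals are at least $0.7m$ for
$j_0\le j\le z/2$. By FKG we may also require all spins within distance
$j_0$ of $z$ to be plus, at the cost of a constant factor.
\end{proof}

\begin{lemma}\label{lem:step}
There is a summable sequence $(b_k)$ with the following property. Let
$N=2^k$, and give $[0,2N)$ the free boundary condition on the left and any
boundary condition on the right. Then, with probability at least $1-b_k$:
if some subinterval of $[N,2N)$ has spin sum at least $mN/4$, then
$\bs_{[0,N)}\ge m-\eps_0$.
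\end{lemma}
\begin{proof}
We may assume $N$ is large. All walls in this proof have length $\ell_N$.
Let $B_k$ be the event that $\bs_{[0,N)}<m-\eps_0$ and $[N,2N]$ contains a
left wall. We show that $b_k=C\nu^+(B_k)$ works.

Fix $z_1,z_2\in[N,2N]$ with $z_2-z_1\ge\ell_N$. Let $W_1$ be the event that
$z_1$ is a left wall, and $W_2$ the event that $z_2$ is a right wall. Put
$V=W_1\cap\{\bs_{[0,N)}<m-\eps_0\}$. By Lemma \ref{lem:walls}(b) and a first
moment bound, it suffices to show that $\P(V\cap W_2)\le C\nu^+(B_k)$.

Condition on the configuration $\zeta\in W_2$ on $[z_2,\infty)$. The weight
of a configuration $\xi\in W_1$ on $[0,z_1)$ is then a product of three
factors: its free weight, its direct interaction with $\zeta$, and the
partition function $Z(\xi,\zeta)$ of $[z_1,z_2)$. The second factor is
bounded above and below. By \eqref{W} and Lemma \ref{lem:ratio}, for
$\zeta,\zeta'\in W_2$ the ratio $Z(\xi,\zeta)/Z(\xi,\zeta')$ is independent
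of $\xi\in W_1$ up to bounded factors. Therefore
\[
 \P(V\mid\zeta)\le\P(V\mid W_1,\zeta)\le C\,\nu^+(V\mid W_1,\zeta').
\]
Average over $\zeta'$ under $\nu^+(\,\cdot\mid W_1\cap W_2)$. This gives
$\P(V\mid\zeta)\le C\nu^+(B_k)/\nu^+(W_1\cap W_2)$. The denominator is at
least $c$, by Lemma \ref{lem:lln}(b) and FKG.

It remains to prove that $\sum_k\nu^+(B_k)<\infty$. On $B_k$, let $z$ be the
first left wall in $[N,2N]$, and condition on the spins in $[0,z)$. The
spins of the wall produce a non-negative field on $[z,\infty)$. The other
spins in $[0,z)$ produce a field of total size at most $2\beta N/\ell_N\le C$.
So the conditional law is a bounded perturbation of a measure that dominates
a translate of $\nu^+$.

By Lemma \ref{lem:lln}(a), with conditional probability at least $c$ we have
$\bs_{[z,n)}\ge m-\eps_0/2$ for all $n\ge z+N$. In that case $B_j$ fails for
all $j\ge k+a$, where the integer $a$ depends only on $m$. Hence
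\[
 c\,\nu^+(B_k)\le\nu^+\Big(B_k\setminus\bigcup_{j\ge k+a}B_j\Big).
\]
No configuration belongs to more than $a$ of the events on the right.
\end{proof}

Call $I$ \emph{full} if the restriction of $\omega$ to $I$ has a cluster
that is dense in $I$. Let $u_k$ be the probability that an interval of
length $2^k$ is not full in its own free model.

\begin{proposition}\label{prop:free}
$\sum_ku_k<\infty$.
\end{proposition}
\begin{proof}
Put $N=2^k$ and $\gamma_k=b_k+e^{-cN}$. We use Lemma \ref{lem:step} together
with its images under reflection and spin flip.

Consider the free model on $[0,2N)$. Let $A_k$ be the event that some
cluster is dense in one of the two halves or in the last quarter. On $A_k$,
Lemma \ref{lem:dict}(b) gives a subinterval of one half whose spin sum has
modulus at least $mN/4$. Apply Lemma \ref{lem:step} to the other half, and
then back to the first. Together with \eqref{LD}, this shows that
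$\big||\bs_{[0,2N)}|-m\big|\le\eps_0$ on $A_k$, except with probability
$C\gamma_k$. By Lemma \ref{lem:dict}(c),
\begin{equation}\label{rec}
 u_{k+1}\le\P(A_k^c)+C\gamma_k .
\end{equation}
On $A_k^c$ neither half is full, so $\P(A_k^c)\le u_k^2$.

We claim that also $\P(A_k)\ge c$ for all large $k$. Granting this,
\eqref{rec} gives $\limsup u_k\le\min\{1-c,(\limsup u_k)^2\}$. Hence
$u_k\to0$. Then $u_{k+1}\le u_k/2+C\gamma_k$ for large $k$, which proves the
proposition.

To prove the claim, take the free model on $[-p,N)$ and condition on all
edges inside $[-p,0)$ being present. The clusters still have fair signs. Let
$v_k$ be the probability that no cluster is dense in $[N/2,N)$. In the
corresponding model on $[-p,2N)$, some cluster is dense in $[N/2,N)$ with
probability at least $1-v_k$, by monotonicity. Use Lemma \ref{lem:dict}(b),
one application of Lemma \ref{lem:step}, \eqref{LD} and Lemma
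\ref{lem:dict}(c) as before. This gives
\[
 v_{k+1}\le v_k+C\gamma_k,
\]
with $C$ independent of $p$.

Fix a large $k_*$, and condition on the spins in $[-p,0)$ being plus. As
$p\to\infty$, the model on $[0,2^{k_*})$ converges to the one with plus
boundary condition on the left and free boundary condition on the right.
That model dominates the reflection of $\nu^+$. So Lemma \ref{lem:lln}(a),
\eqref{LD} and Lemma \ref{lem:dict}(c) give $v_{k_*}\le1/4$, if first $k_*$
and then $p$ are chosen large. We may also assume that
$C\sum_{k\ge k_*}\gamma_k\le1/4$. Then $v_k\le1/2$ for all $k\ge k_*$.

The conditioning on the edges has probability at least $c(p)>0$, uniformly
in $N$. Enlarging $[-p,N)$ to $[-N,N)$ proves the claim.
\end{proof}

\subsection{The cost of the cutoff}
Call an interval $I$ of length $2^j$, $j\ge1$, \emph{sound} if it is full
and the conclusion of Lemma \ref{lem:dict}(a) holds for $I$ and for both its
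halves. In any model with non-negative fields,
\begin{equation}\label{sound}
 \P(I\text{ is not sound})\le Cw_j,\qquad w_j:=u_j+e^{-c2^j},
\end{equation}
and $\sum_jw_j<\infty$.

The bound \eqref{sound} also holds for the interaction $J_s$ when
$s|I|\le1$. To see this, represent $J-J_s$ by parallel edges. By \eqref{Js}
these are all absent from $I$ with probability at least $c$. So the free
model with interaction $J_s$ fails to be full with probability at most
$Cu_j$.

A sound interval has a unique dense cluster, which we call its
\emph{giant}. The giant has density at least $0.7m$ in each half. Since
$0.7+0.9>1.1$, a sound interval and a sound half of it have the same giant.

\begin{remark}
In \cite{BJO} the one-sided critical point is defined by percolation of the
\emph{free} random cluster measure on $\ZZ_+$. The bound \eqref{sound} holds
for that measure too, since it dominates the free model on $I$ and is
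dominated by the graph of $\nu^+$. By Borel--Cantelli, the intervals
$[0,2^j)$ are eventually sound, and their common giant is infinite. With
Theorem \ref{th1}, this solves Problem~1 of \cite{BJO} in the form in which
it is posed there.
\end{remark}

For $\Lam=[0,n)$, let
\[
 \Phi(n)=Z_\Lam(\hL_\Lam-\hR_\Lam)\big/Z_\Lam(\hL_\Lam+\hR_\Lam)
\]
be the relative weight of opposite boundary conditions.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] There is a summable sequence $(w_j')$ with the following
property. Give an interval $\Lam$ the field $\lambda h_\Lam$, and place
consecutive blocks of length $2^j$ in it, starting at its left end. Then
every block has average spin at least $0.7m$, except with probability
$2^{-j}|\Lam|w'_j$.
\item[(b)] $\Phi(2^k)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that all blocks, and all unions of two adjacent blocks, are
sound. Then they have a common giant $K$. By \eqref{sound} and Lemma
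\ref{lem:dict}(b), it remains only to bound the probability that $K$ is
negative.

Let $I_i$ consist of the first $2^i$ points of $\Lam$. Let $i_0$ be the
largest $i\in[1,j]$ for which $I_i$ is not sound, with $i_0=0$ if there is
none. For $i_0<i\le j$, the cluster $K$ is the giant of $I_i$. It has at
least $c2^i$ points in the right half of $I_i$, where
$\hL_\Lam\ge\beta2^{-i}$. Thus
\begin{equation}\label{field}
 \hL_\Lam(K)\ge c(j-i_0).
\end{equation}
So $K$ is negative with probability at most
$C\sum_{i\le j}w_ie^{-c(j-i)}$, which is summable in $j$.

(b) Work in $\av\cdot_{\Lam,h_\Lam}$ with $\Lam=[0,2^k)$. Conditioning on
$\omega$ gives
\[
 \Phi(2^k)=\E\prod_K
 \frac{\cosh(\hL_\Lam(K)-\hR_\Lam(K))}{\cosh(\hL_\Lam(K)+\hR_\Lam(K))}.
\]
Every factor is at most $1$. Apply \eqref{field} with $j=k$ from both ends
of $\Lam$. For the giant $K$ of $\Lam$, both $\hL_\Lam(K)$ and $\hR_\Lam(K)$
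tend to infinity in probability, so its factor tends to $0$.
\end{proof}

Next we make Lemma \ref{lem:weak} quantitative. Put $n=2^k$, and call
$\Lam=[-a,b)$ a \emph{$k$-window} if $a,b\in[n,2n]$. Define
\[
 \Delta_k=\max_{\Lam\text{ a $k$-window}}
 \big(\av{\sigma_0}_{\Lam,h_\Lam}-\av{\sigma_0}_{\Lam,\lambda h_\Lam}\big).
\]
Fix an integer $A\ge256/\lambda$, and an integer $k_0$ with
$2^{-k_0}\le m/20$. On a $k$-window we have $h_\Lam\ge\beta/(4n)$. So if
both ends are walls of length $An$, the total change of field in \eqref{W}
is at most $\frac\lambda{16}h_\Lam$.

\begin{lemma}\label{lem:delta}
$\sum_k\Delta_k<\infty$.
\end{lemma}
\begin{proof}
Fix $k_1$ with $2^{k_1}\ge2(A+3)$, and let $\Lam$ be a $(k+k_1)$-window. We
couple $\av\cdot_{\Lam,\lambda h_\Lam}$ and $\av\cdot_{\Lam,h_\Lam}$ by
revealing one site at a time, drawing the two spins from their conditional
laws with the same uniform variable. Then $\sigma\le\sigma'$. At any
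stopping time, the unrevealed spins in each copy have their Gibbs
conditional law. Define $\eta$ by \eqref{eta}.

First reveal everything outside $[-2n,2n)$. Then move inwards from the left,
and stop at the first point $z$ of one of the following two kinds:
\begin{enumerate}
\item[(i)] $z\in[-2n,-3n/2]$ is a left wall for $\eta$ of length $An$;
\item[(ii)] $z\in(-3n/2,-n]$ is a left wall for $\sigma$ of length $An$.
\end{enumerate}
Do the same from the right. Apply Lemma \ref{lem:walls}(a) to the blocks of
length $2^{k-k_0}$ that meet $[-(A+2)n,(A+2)n]$. By Lemma
\ref{lem:chain}(a), both searches stop except with probability
$Cw'_{k-k_0}$. By \eqref{typ}, both stops are of kind (i) with probability
$1-o(1)$.

If both searches stop, the unrevealed sites form a $k$-window $\Lam'$. By
\eqref{W}, the fields on it satisfy
$\frac32\lambda h_{\Lam'}\le g\le g'\le h_{\Lam'}$. So the conditional means
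of $\sigma_0$ and $\sigma_0'$ differ by at most $\Delta_k$.

If both stops are of kind (i), then also
$g'-g\le\frac\lambda8h_{\Lam'}$. By GHS, \eqref{conc} applies to
$F(g)=\av{\sigma_0}_{\Lam',g}$, and the difference is at most $\Delta_k/4$.
Therefore
\[
 \Delta_{k+k_1}\le\big(\tfrac14+o(1)\big)\Delta_k+Cw'_{k-k_0},
\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $s_k=\lambda2^{-k-4}$. There is a summable sequence $(\delta_k)$ such
that $Q(s_k)\ge\theta(2^{k+2})^2-\delta_k$ for all $k$.
\end{proposition}
\begin{proof}
Let $k$ be large, and put $n=2^k$, $s=s_k$ and $j=k-k_0$. Let
$r\ge(2A+8)n$. We work in the free model with interaction $J_s$ on a very
large interval.

Cover $[-(A+3)n,\,r+(A+3)n]$ by consecutive blocks of length $2^j$. Except
with probability $C(r/n)(w_j+w_{j+1})$, the following hold. All blocks and
all unions of two adjacent blocks are sound, so they share a giant. By Lemma
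\ref{lem:dict}(b), every block average has the sign of this giant and has
modulus at least $0.7m$.

Let $\varsigma$ be the sign of the spin sum over the first block. Look for
the first left wall in $[-2n,-n]$ and the last right wall in $[n,2n]$, both
of length $An$, for the sequence $\varsigma\sigma$. Do the same around $r$.
By Lemma \ref{lem:walls}(a), all four walls exist outside the exceptional
event above. They bound a $k$-window $\Lam_1$ and a translated $k$-window
$\Lam_2$ around $r$. The positions of the four walls are determined by the
spins outside $\Lam_1\cup\Lam_2$. Condition on these spins, and assume by
symmetry that $\varsigma=1$.

By \eqref{Js}, replacing $J$ by $J_s$ changes the conditional field at any
site of $\Lam_1$ by at most $2\beta s\le\frac\lambda2h_{\Lam_1}$. So by
\eqref{W} and Holley's inequality, whatever the spins in $\Lam_2$ are, the
law on $\Lam_1$ dominates $\av\cdot_{\Lam_1,\lambda h_{\Lam_1}}$. The
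conditional mean of $\sigma_0$ is thus at least
$\max\{0,\theta(4n)-\Delta_k\}$. The same holds for $\sigma_r$. By FKG, the
conditional mean of $\sigma_0\sigma_r$ is at least
$\theta(4n)^2-2\Delta_k$. Hence
\[
 G_s(r)\ge\theta(4n)^2-2\Delta_k-C(1+r/n)(w_j+w_{j+1}).
\]
Since $G_s$ is non-increasing, this holds for all $r\ge1$ after increasing
$C$. The geometric distribution defining $Q(s)$ has mean at most $Cn$, so
the proposition follows from Proposition \ref{prop:free} and Lemma
\ref{lem:delta}.
\end{proof}

\subsection{Energy and entropy of an interface}

\begin{proposition}\label{prop:ent}
We have $2\beta m^2\ge1$ and
$\sum_k\big(2\beta\theta(2^k)^2-1\big)=\infty$.
\end{proposition}
\begin{proof}
Put $\Theta_n=\sum_{d\le n}(\theta(d)-m)/d$. We shall prove that
\begin{equation}\label{ent}
 \log\Phi(n)\ge(1-2\beta m^2)\log n-C\Theta_n-C .
\end{equation}
Since $\Theta_n=o(\log n)$, Lemma \ref{lem:chain}(b) then forces
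$2\beta m^2\ge1$. If equality holds, it forces $\Theta_n\to\infty$, that is,
$\sum_k(\theta(2^k)-m)=\infty$. In either case the proposition follows.

Let $\E$ denote expectation in $\av\cdot_{\Lam,h_\Lam}$, where $\Lam=[0,n)$.
For $z\in[n/3,2n/3]$, let $\tau_z$ flip the spins in $[z,n)$. The weight of
$\tau_z\sigma$ with opposite boundary conditions equals the weight of
$\sigma$ with plus boundary conditions multiplied by $e^{-2Y_z}$, where
\[
 Y_z=\beta\sum_{0\le x<z\le y<n}J(y-x)\sigma_x\sigma_y+O(1).
\]
Let $\kappa(\sigma)\in[0,n]$ be the first point at which
$x\mapsto\sum_{0\le y<x}\sigma_y$ is maximal. The weights
$q_z(\sigma)=\frac13(1+|z-\kappa(\sigma)|)^{-2}$ sum over $z$ to at most
$1$. Put $X_z=|z-\kappa(\tau_z\sigma)|$. By Jensen's inequality,
\begin{equation}\label{jensen}
 \Phi(n)\ge\sum_z\E\big[q_z(\tau_z\sigma)e^{-2Y_z}\big]
 \ge\frac13\sum_z\exp\big(-2\E Y_z-2\E\log(1+X_z)\big).
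\end{equation}

\emph{The energy.} Let $y=x+d$, and suppose that $(x-d,y+d)\subset\Lam$.
Conditioning on the spins outside $(x-d,x+d)$ gives
\begin{equation}\label{two}
 \E\sigma_x\sigma_y=\E(1+\sigma_y)\sigma_x-\E\sigma_x
 \le\theta(d)(1+\theta(d))-m\le m^2+3(\theta(d)-m).
\end{equation}
The same bound holds under $\mu^+$. For each $d\le n/10$ there are $d$ pairs
at distance $d$ across $z$, and \eqref{two} applies to all of them. The
longer pairs contribute $O(1)$. Hence
$\E Y_z\le\beta m^2\log n+C\Theta_n+C$.

\emph{The entropy.} If $X_z\ge j$, then $\sigma$ has a non-positive sum over
some interval of length at least $j$ with an endpoint at $z$. This is a
decreasing event, so its probability is at most its $\mu^+$-probability.

Starting at $z$, divide each side into blocks of length $\ell$. Suppose that,
on both sides and for every $i\ge1$, the average spin over the first $i$
blocks exceeds $m/2$. Then all sums of length greater than $(1+2/m)\ell$ are
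positive. The $L^2$ maximal ergodic theorem and \eqref{two} therefore give
\[
 \P\big(X_z>(1+2/m)\ell\big)\le C\operatorname{Var}_{\mu^+}(\bs_{[0,\ell)})
 \le\frac C\ell\Big(1+\sum_{d\le\ell}(\theta(d)-m)\Big).
\]
It follows that
\[
 \E\log(1+X_z)\le\sum_{j=1}^n\frac{\P(X_z\ge j)}j\le C+C\Theta_n .
\]
There are at least $cn$ values of $z$ in \eqref{jensen}, and so \eqref{ent}
follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Suppose that $\nu^+\ne\nu^-$ at $\beta$. Since $s/(e^s-1)\ge1-s$ and
$Q\le1$, Proposition \ref{prop:cut} gives
\[
 \frac{2\beta s_k}{e^{s_k}-1}\,Q(s_k)-1
 \ge\big(2\beta\theta(2^{k+2})^2-1\big)-2\beta(\delta_k+s_k).
\]
On the right, the first term is non-negative and has a divergent sum, by
Proposition \ref{prop:ent}. The second term is summable. So the left side is
positive for some $k$, and Proposition \ref{prop:crit} gives
$\beta>\beta_c$. Hence $\nu^+=\nu^-$ at $\beta_c$. \qed

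\end{document}
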